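\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tri}{L_{\rm tri}}
\newcommand{\lad}{L_{\rm lad}}

\begin{document}

\title{Trinocular vision in curved spacetime:\\ measuring affine distance through caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-eyed observer measures the curvature of a wavefront, whose mean has been proposed as an estimate of the reciprocal affine distance. We show that for a single emitter this estimate can be arbitrarily wrong, even in vacuum with a spherical wavefront and an undistorted image. Every affine distance between the size and trinocular distances is consistent with the data. Several emitters on one line of sight remove the ambiguity. A three-term recurrence in their parallaxes gives a ``ladder distance'' that requires no knowledge of the metric or of the emitters' sizes. It bounds the affine distance from above, and in any vacuum spacetime it converges to the affine distance quadratically in the spacing of the emitters, through any number of caustics. If sizes are also known, there is a two-sided bound whose width in vacuum is quartic in the spacing. Both rates are optimal.
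\end{abstract}

\section{Introduction}

Depth perception in curved spacetime is an inverse problem: the observer must recover a distance accumulated along a light ray from the light that arrives at its end. Hamilton and Polhemus \cite{HP} argued that the right distance for stereoscopic visualization is the affine distance $\lambda$. They regarded it as inaccessible to local measurement, and proposed to estimate it by the trinocular distance $\tri$, the harmonic mean of the two radii of curvature of the wavefront. The estimate is good while the shear along the ray is small, and breaks down in strong lensing \cite{HP,Lin}. Korzy\'nski and Serbenta \cite{KS} proved that, under the null energy condition and before focusing sets in, $\tri$ is at least the size (angular diameter) distance.

In \S\ref{single} we determine exactly what the parallax and the image of one emitter imply about $\lambda$. They confine it to the interval between the size and trinocular distances, and every value inside occurs in some vacuum spacetime.

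In \S\ref{ladder} we obtain the main result, a formula for $\lambda$ in terms of the parallaxes of finitely many emitters on one ray, with an error of known sign and explicitly bounded size. For one emitter it reduces to $\tri$. In \S\ref{example} we apply it to a Schwarzschild black hole. In \S\ref{bars} we use size distances to bound $\lambda$ on both sides, and show that no method converges faster.

Related results are known for a \emph{continuum} of emitters. Rosquist \cite{Rosquist} found a differential relation between the parallax, size and affine distances in the absence of shear (see also \cite{Rasanen}). Kurylev, Lassas and Uhlmann \cite{KLU} showed that the earliest light from an open set of point sources determines the conformal geometry and, under further hypotheses in vacuum, the metric. The Schwarzian derivative of the family of light cones along a ray fixes a projective class of parameters \cite{HS}, which in vacuum contains the affine parameter. Our recurrence can be viewed as a discretization of that Schwarzian by cross ratios (compare \cite{Zelikin}). What we add are the rigorous bounds from finite data, their optimality, and the complete answer for one emitter.

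\section{Trinocular vision of one emitter fails in curved spacetime}
\label{single}

\subsection{What the observer measures}

We recall some standard geometric optics \cite{Perlick,GKS}. Let $x$ be affine distance along a past-directed ray, with the observer at $x=0$ and the wavevector $k^\mu$ normalized to unit observed energy. In a parallel-transported screen, the separation $\xi$ of neighboring rays obeys
\begin{equation}\label{jacobi}
\xi''=-T(x)\,\xi ,
\end{equation}
where the tidal matrix $T$ is a symmetric $2\times2$ matrix with $\tr T=R_{\mu\nu}k^\mu k^\nu$. We assume throughout the null energy condition, $\tr T\ge0$. By vacuum we mean $\tr T=0$ along the ray. Matrix norms $|\cdot|$ are operator norms.

Let $J(x,a)$ be the matrix solution of (\ref{jacobi}) that vanishes at $x=a$ with unit derivative. It satisfies $J(a,b)=-J(b,a)^\top$. The size distance between two points is
\begin{equation}
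D(a,b)=|\det J(b,a)|^{1/2},
\end{equation}
and the points are conjugate (each lies on a caustic of the other) if it vanishes. The curvature at $b$ of the wavefront with vertex $a$ is the symmetric matrix
\begin{equation}
W(b,a)=\operatorname{sgn}(b-a)\,\partial_bJ(b,a)\,J(b,a)^{-1}.
\end{equation}
For an emitter at $x$, three eyes measure the parallax matrix $K(x)=W(0,x)$. Its eigenvalues are the two reciprocal binocular distances, and
\begin{equation}
\bar K\equiv\tfrac12\tr K=1/\tri .
\end{equation}
If the emitter has known size, shape and orientation, its image also gives the Jacobi matrix $B(x)=J(x,0)$.

Let $A$ solve (\ref{jacobi}) with $A(0)=1$, $A'(0)=0$. Then $K=B^{-1}A$. Conservation of Wronskians gives $K'=-(B^\top B)^{-1}$ and $J(b,a)=B(b)A(a)^\top-A(b)B(a)^\top$, that is,
\begin{equation}\label{twopoint}
J(b,a)=B(b)\,[K(a)-K(b)]\,B(a)^\top .
\end{equation}
This identity holds whenever $B(a)$ and $B(b)$ are invertible, regardless of caustics in between.

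\subsection{One emitter fixes an interval and nothing more}

Follow a light cone for affine distance $s$ from its vertex, and write $W=\theta+\sigma$ with $\theta$ a scalar and $\sigma$ traceless. Up to the first caustic, the Sachs equations are
\begin{equation}\label{sachs}
D'=\theta D,\qquad D''=-\left(|\sigma|^2+\tfrac12\tr T\right)D,\qquad (D^2\sigma)'=-D^2\left(T-\tfrac12\tr T\right).
\end{equation}
Thus $D$ is concave, with $D(0)=0$ and $D'(0)=1$, which gives the classical focusing inequalities
\begin{equation}\label{focus}
D\le s,\qquad \theta\le1/s .
\end{equation}
Equality in either forces $T=0$ along the segment. For an emitter at $\lambda$ with no intervening caustic and $\bar K>0$, it follows that $D\le\lambda\le\tri$. Appendix~\ref{prescribed} proves the converse:

\begin{quote}\em
Let $K$ be any symmetric matrix, $B$ any matrix with $\det B>0$, and $\lambda$ any number with
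\begin{equation}\label{interval}
\sqrt{\det B}<\lambda,\qquad \bar K\lambda<1 .
\end{equation}
Then there is a smooth vacuum spacetime containing a ray of affine length $\lambda$, free of conjugate points, whose parallax and Jacobi matrices are exactly $K$ and $B$. The spacetime is flat near both the observer and the emitter.
\end{quote}

So the ellipticity of the wavefront and the distortion and rotation of the image do not narrow the interval at all. Without a bound on the curvature, the best possible estimate in the sense of worst-case ratio is $(D\,\tri)^{1/2}$, which can be wrong by the factor $(\tri/D)^{1/2}$.

In particular, agreement between the two binocular distances, suggested in \cite{HP} as a sign of reliability, guarantees nothing. Taking $K$ and $B$ proportional to the identity, with $B$ small, gives a spherical wavefront and an undistorted image while $\tri/\lambda$ is as large as desired. The shear can act along the way and cancel before the light arrives.

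\section{Ladder distance}
\label{ladder}

Suppose the observer sees emitters, such as specks in a translucent cloud, in known order along one ray, at unknown affine distances
\[
0=\lambda_0<\lambda_1<\dots<\lambda_n=\lambda .
\]
Write $h_i=\lambda_i-\lambda_{i-1}$ for the gaps and $\kappa_i$ for the maximum of $|T|$ on gap $i$. We assume that no emitter is exactly conjugate to the observer, so that the matrices $K_i=K(\lambda_i)$ are finite. We also assume that the emitters \emph{resolve} the ray: no gap, and no union of two adjacent gaps, contains a pair of conjugate points. This holds whenever all $\kappa_ih_i^2\le1$ (Appendix~\ref{estimates}). The ray as a whole may cross any number of caustics.

From the measured parallaxes form
\begin{equation}
\tau_{ij}=|\det(K_i-K_j)|^{1/2}\quad(1\le i<j),\qquad \tau_{0j}=1 .
\end{equation}
Starting from $y_0=1$ and $y_1=\bar K_1$, solve
\begin{equation}\label{rec}
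\tau_{i-1,i}\,y_{i+1}=\tau_{i-1,i+1}\,y_i-\tau_{i,i+1}\,y_{i-1}\qquad(1\le i<n).
\end{equation}
The ladder distance is
\begin{equation}\label{Llad}
\lad=\sum_{i=1}^n\frac{\tau_{i-1,i}}{y_{i-1}\,y_i}
\end{equation}
if all $y_i$ are positive, and $\lad=\infty$ otherwise. It has three properties, proved in turn below.

\begin{quote}\em
(i) In any spacetime obeying the null energy condition, $\lambda\le\lad$.

(ii) In vacuum, if all $\kappa_ih_i^2\le1$, then
\begin{equation}\label{main}
0\le\frac1\lambda-\frac1\lad\le\frac15\sum_{i=1}^n\kappa_i^2h_i^3 .
\end{equation}

(iii) If no point of the ray is conjugate to the observer and $\bar K_n>0$, then $\lad$ is at most the trinocular distance $1/\bar K_n$ of the last emitter. It is strictly smaller unless every $K_i-K_{i+1}$ is a multiple of the identity.
\end{quote}

The right side of (\ref{main}) is at most $\kappa^2h^2\lambda/5$, where $\kappa=\max\kappa_i$ and $h=\max h_i$. The observer need not know $\kappa$ or $h$ to compute $\lad$.

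\subsection{Size distances obey a triangle inequality}

Take three points $a<b<c$ on a segment without conjugate points, and set $S=W(b,a)+W(b,c)$. Identity (\ref{twopoint}), applied with $b$ in the role of the observer, reads
\begin{equation}\label{three}
J(c,a)=J(c,b)\,S\,J(b,a).
\end{equation}
Hence $S$ remains nonsingular as $c$ is moved toward $b$. In that limit $W(b,c)\sim1/(c-b)$, so $S$ is positive definite. The arithmetic--geometric mean inequality and (\ref{focus}) now give
\begin{equation}\label{amgm}
\frac{D(a,c)}{D(a,b)\,D(b,c)}=\sqrt{\det S}\le\tfrac12\tr S\le\frac1{b-a}+\frac1{c-b}.
\end{equation}
A second use of (\ref{focus}) yields $D(a,c)\le D(a,b)+D(b,c)$.

Let $g_i=D(\lambda_{i-1},\lambda_i)$ be the size distance across gap $i$, and define the defects
\begin{equation}\label{eps}
\epsilon_0=\frac1{g_1}-\bar K_1,\qquad
\epsilon_i=\frac{g_i+g_{i+1}-D(\lambda_{i-1},\lambda_{i+1})}{g_i\,g_{i+1}}\quad(1\le i<n).
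\end{equation}
Equations (\ref{focus}) and (\ref{amgm}) imply
\begin{equation}\label{epslow}
\epsilon_{i-1}\ge\frac1{g_i}-\frac1{h_i}\ge0\qquad(1\le i\le n).
\end{equation}
In vacuum the defects are of second order in the curvature. If all $\kappa_ih_i^2\le1$, Appendix~\ref{estimates} shows that
\begin{equation}\label{epsup}
\epsilon_i\le\tfrac1{10}(q_i+q_{i+1}),\qquad q_i\equiv\kappa_i^2h_i^3,\quad q_0\equiv0 .
\end{equation}

\subsection{The ladder never underestimates}

Put $D_i=D(0,\lambda_i)$ for $i\ge1$, and $D_0=1$. The determinant of (\ref{twopoint}) gives
\begin{equation}\label{Dij}
D(\lambda_i,\lambda_j)=D_iD_j\tau_{ij}\qquad(0\le i<j\le n).
\end{equation}
This explains the recurrence (\ref{rec}): it is the equation that $1/D_i$ would satisfy if each triangle inequality were an equality.

Set $u_i=D_iy_i$. Multiplying (\ref{rec}) by $D_{i-1}D_iD_{i+1}/(g_ig_{i+1})$ gives
\[
\frac{u_i-u_{i+1}}{g_{i+1}}=\frac{u_{i-1}-u_i}{g_i}+\epsilon_iu_i ,
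\]
while the initial conditions become $u_0=1$ and $(u_0-u_1)/g_1=\epsilon_0$. Therefore
\begin{equation}\label{u}
\frac{u_{i-1}-u_i}{g_i}=\sum_{j=0}^{i-1}\epsilon_ju_j,\qquad
\lad=\sum_{i=1}^n\frac{g_i}{u_{i-1}u_i}.
\end{equation}
If some $u_i\le0$, then $\lad=\infty$ and (i) holds. Otherwise (\ref{u}) shows that the $u_i$ are nonincreasing, so $u_i\le1$. Keeping only the last term of the first sum, and using (\ref{epslow}), gives
\[
u_i\le(1-g_i\epsilon_{i-1})\,u_{i-1}\le(g_i/h_i)\,u_{i-1}.
\]
The $i$th term of $\lad$ is thus at least $h_i/u_{i-1}^2\ge h_i$. This proves (i).

\subsection{The ladder converges in vacuum}

Let $E=\sum_{i=0}^{n-1}\epsilon_i$ and $G_i=g_1+\dots+g_i\le\lambda$, with $G_0=0$. We claim that
\begin{equation}\label{E}
1/\lad\ge1/\lambda-E .
\end{equation}
This is trivial if $E\lambda\ge1$, so suppose $E\lambda<1$. If $u_0,\dots,u_{i-1}$ are positive, they are at most $1$, and (\ref{u}) gives $u_{j-1}-u_j\le Eg_j$ for $j\le i$. Hence $u_i\ge1-EG_i>0$, and by induction this holds for every $i$. The resulting bound on $\lad$ telescopes:
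\[
\lad\le\sum_{i=1}^n\frac{g_i}{(1-EG_{i-1})(1-EG_i)}=\frac{G_n}{1-EG_n}.
\]
Since $G_n\le\lambda$, equation (\ref{E}) follows. By (\ref{epsup}), $E\le\frac15\sum q_i$, which proves (ii).

The size distances $D_i$ from the observer, which become small near caustics, have dropped out of (\ref{u}). That is why caustics do not affect the error bound.

\subsection{The ladder improves on the trinocular distance}

Under the hypotheses of (iii), $K'=-(B^\top B)^{-1}$ shows that each $K_i-K_{i+1}$ is positive definite. The square root of the determinant is superadditive on positive definite $2\times2$ matrices, so $\tau_{i-1,i+1}\ge\tau_{i-1,i}+\tau_{i,i+1}$ for $i\ge2$.

Let $z_i$ solve (\ref{rec}) with $z_0=0$, $z_1=1$. Then $z_2=1$, and inductively
\[
\tau_{i-1,i}(z_{i+1}-z_i)\ge\tau_{i,i+1}(z_i-z_{i-1})\ge0\qquad(i\ge2),
\]
so $z_i\ge1$ for all $i\ge1$. The recurrence also gives $z_{i+1}y_i-z_iy_{i+1}=\tau_{i,i+1}$. Therefore
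\[
\frac{y_j}{z_j}=\bar K_1-\sum_{i=1}^{j-1}\frac{\tau_{i,i+1}}{z_iz_{i+1}}
\ \ge\ \bar K_1-\sum_{i=1}^{j-1}(\bar K_i-\bar K_{i+1})=\bar K_j>0 .
\]
Here we used $\tau_{i,i+1}\le\bar K_i-\bar K_{i+1}$, which is strict unless $K_i-K_{i+1}$ is a multiple of the identity. All $y_j$ are thus positive, and the sum (\ref{Llad}) telescopes to $z_n/y_n$. This proves (iii).

\section{Example: around a Schwarzschild black hole}
\label{example}

Consider a ray with angular momentum $j$ per unit observed energy, near a black hole of mass $M$. It obeys $\phi'=j/r^2$ and $r''=j^2/r^3-3Mj^2/r^4$. Tilting the orbital plane produces the solution $r\sin\phi$ of (\ref{jacobi}), from which the eigenvalues of $T$ are $\pm3Mj^2/r^5$. If $r_i$ is the least radius on gap $i$, and $3Mj^2h_i^2\le r_i^5$, then (\ref{main}) becomes
\begin{equation}
0\le\frac1\lambda-\frac1\lad\le\frac95M^2j^4\sum_i\frac{h_i^3}{r_i^{10}} .
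\end{equation}
This holds for any motion of the observer, outside or inside the horizon.

For an observer at rest on the photon sphere $r=3M$, looking along it, everything is elementary. An emitter at orbital angle $\phi$ has
\begin{equation}
\lambda=3M\phi,\qquad K=\frac1{3M}\operatorname{diag}(\coth\phi,\ \cot\phi).
\end{equation}
The trinocular distance diverges at $\phi\approx2.37$, and there is a caustic at $\phi=\pi$. At $\phi\approx3.93$, where $\tan\phi=\tanh\phi$, the wavefront is exactly spherical. There $\tri\approx3.0M$, whereas $\lambda\approx11.8M$.

Now place $n$ emitters at equal angles $\Delta=\phi/n$. Each gap has $g=3M(\sin\Delta\sinh\Delta)^{1/2}$, and the recurrence becomes $u_{i+1}+u_{i-1}=2u_i\cos\nu$ with $\cos^2\nu=\cos\Delta\cosh\Delta$. For small $\Delta$ its solution gives
\begin{equation}
\frac1\lad=\bar K_1-\frac{\sin(n-1)\nu}{g\,\sin n\nu},\qquad
\frac\lad\lambda=1+\frac{\phi^2\Delta^2}{18}+O(\Delta^3).
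\end{equation}
At $\phi\approx3.93$, where the trinocular distance is wrong by a factor of almost four, a ladder of 32 emitters is wrong by about $1.3$ percent.

\section{Error bars on the affine distance}
\label{bars}

\subsection{Size distances supply a lower bound}

In the presence of matter, parallax alone cannot determine $\lambda$. A conformal rescaling of the metric away from the observer changes affine distances but leaves every $K_i$ unchanged, an argument due to Hasse (see \cite{Reddiger}).

Suppose, then, that the observer also knows the size distances $D_i$. By (\ref{Dij}), the quantities $g_i$ and $\epsilon_i$ are now measurable, and (\ref{epslow}) brackets each gap. Summing gives
\begin{equation}\label{bracket}
L_-\equiv\sum_{i=1}^ng_i\ \le\ \lambda\ \le\ \sum_{i=1}^n\frac{g_i}{1-g_i\epsilon_{i-1}}\equiv L_+ ,
\end{equation}
where $L_+=\infty$ if some denominator is not positive. For $n=1$ this is the interval $D\le\lambda\le\tri$.

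In vacuum with $\kappa h^2\le1$, equation (\ref{epsup}) gives $g_i\epsilon_{i-1}\le\kappa^2h^4/5\le1/5$. With matter and $\kappa h^2\le1/2$, Appendix~\ref{estimates} gives $g_i\epsilon_{i-1}\le1.1\,\kappa h^2\le0.55$. Under these respective conditions,
\begin{equation}\label{width}
L_+-L_-\le\tfrac14\kappa^2h^4\lambda\quad\text{(vacuum)},\qquad
L_+-L_-\le3\kappa h^2\lambda\quad\text{(matter)}.
\end{equation}
For the 32 emitters of \S\ref{example}, the fractional width is about $\Delta^4/6\approx4\times10^{-5}$.

\subsection{No method converges faster}

Appendix~\ref{alike} proves the following, with $c>0$ an absolute constant.

\begin{quote}\em
Fix $\kappa>0$ and a length $\Lambda$, and let $h=\Lambda/n$ with $n$ sufficiently large. There are two pairs of smooth vacuum spacetimes, each spacetime containing a ray with $|T|\le\kappa$ resolved by $n$ emitters with gaps between $h/2$ and $2h$, such that:

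(a) in the first pair all $K_i$ agree, but the values of $1/\lambda$ differ by at least $c\kappa^2h^2\Lambda$;

(b) in the second pair all $K_i$ and all $B(\lambda_i)$ agree, but the values of $\lambda$ differ by at least $c\kappa^2h^4\Lambda$.
\end{quote}

Any rule for inferring distance from these data errs by at least half the difference on one member of the pair. Thus (\ref{main}) and the vacuum bound in (\ref{width}) are optimal, up to constant factors, among all methods that assume only a bound on the tidal field.

\section{Conclusion}

The parallax and image of one emitter locate it between its size distance and its trinocular distance, and no better, however regular the wavefront appears.

Comparing the parallaxes of emitters along a ray does much more. In any vacuum spacetime the ladder distance approaches the affine distance at the best possible rate, with an error of known sign, even beyond caustics. A three-eyed observer in a sufficiently fine, transparent mist could therefore reconstruct the affine-distance scene of \cite{HP} without knowing the metric or the size of anything in it.

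These results assume exact measurements of emitters that lie on one ray in known order. We have not treated noise or misalignment, and the constants in the error bounds are not claimed to be sharp.

\appendix

\section{Estimates on short gaps}
\label{estimates}

Assume $\kappa_ih_i^2\le1$ on every gap.

The emitters then resolve the ray. Indeed, suppose a nonzero solution of (\ref{jacobi}) vanished at two points of a pair of adjacent gaps, and extend it by zero outside those points. Integration by parts would give $\int|\xi'|^2=\int\xi^\top T\xi$. But on each of the two gaps $\xi$ vanishes at one end, so there $\int|\xi'|^2\ge(\pi/2h_i)^2\int|\xi|^2$. Since $(\pi/2h_i)^2>\kappa_i$, this is a contradiction.

Next consider a light cone crossing one gap in vacuum, in either direction, and drop the index $i$. As long as $D\ge0.99\,s$, the last equation of (\ref{sachs}) and $D\le s$ give
\[
|\sigma|\le\frac{\kappa s}{3(0.99)^2}\le0.341\,\kappa s .
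\]
The second equation of (\ref{sachs}) then gives
\begin{align*}
s-D&=\int_0^s(s-t)\,|\sigma|^2D\,\dd t\le0.0059\,\kappa^2s^5,\\
D-sD'&=\int_0^st\,|\sigma|^2D\,\dd t\le0.0233\,\kappa^2s^5 .
\end{align*}
The first line shows, by continuity, that $D\ge0.99\,s$ persists across the gap. At the far end, with $q=\kappa^2h^3\le1/h$,
\begin{equation}\label{onegap}
\frac1D-\frac1h\le0.006\,q,\qquad \frac1h-\theta\le0.024\,q,\qquad|\sigma|\le0.341\,\kappa h .
\end{equation}
In particular $\epsilon_0\le0.03\,q_1$.

For $i\ge1$, form $S$ at the points $\lambda_{i-1},\lambda_i,\lambda_{i+1}$. Let $m=\frac12\tr S$, let $\Sigma$ be the norm of its traceless part, and put $p=1/h_i+1/h_{i+1}$. By (\ref{onegap}),
\[
p-m\le0.024\,(q_i+q_{i+1}),\qquad m\ge0.976\,p,\qquad \Sigma\le0.341\,p\le0.35\,m .
\]
The Cauchy--Schwarz inequality gives $(\kappa_ih_i+\kappa_{i+1}h_{i+1})^2\le p\,(q_i+q_{i+1})$, so
\[
m-\sqrt{\det S}=\frac{\Sigma^2}{m+\sqrt{m^2-\Sigma^2}}\le\frac{\Sigma^2}{1.93\,m}\le0.062\,(q_i+q_{i+1}).
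\]
Since $\epsilon_i=1/g_i+1/g_{i+1}-\sqrt{\det S}$, we obtain $\epsilon_i\le(0.006+0.024+0.062)(q_i+q_{i+1})$. This proves (\ref{epsup}).

With matter we use the Riccati comparison theorem \cite{EH}: if $T\le\kappa$ and $\sqrt\kappa\,s<\pi$, then $W\ge\sqrt\kappa\cot(\sqrt\kappa\,s)$ as matrices. Integrating $D'=\theta D$ gives $D\ge\sin(\sqrt\kappa\,s)/\sqrt\kappa$. For $\kappa h_i^2\le1$ it follows that $W\ge1/h_i-0.36\,\kappa h_i$ and $1/g_i\le1/h_i+0.19\,\kappa h_i$. Hence $\epsilon_0\le0.55\,\kappa h_1$ and $\epsilon_i\le0.55\,\kappa(h_i+h_{i+1})$.

\section{Vacuum spacetimes with a prescribed appearance}
\label{prescribed}

Any smooth symmetric $T(x)$ is the tidal matrix of the ray $\xi=v=0$ in the plane wave
\begin{equation}
\dd s^2=2\,\dd x\,\dd v-\xi^\top T(x)\,\xi\;\dd x^2+\dd\xi^\top\dd\xi .
\end{equation}
The coordinate $x$ is affine on this ray. The metric is vacuum if $\tr T=0$, and flat wherever $T=0$. It therefore suffices to construct $T$.

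Let $s=\lambda-x$. We build the Jacobi matrix of the emitter's light cone in the form $Y=fF$, where $f$ is a positive scalar and $F'=\sigma F$ with $\sigma$ symmetric and traceless. Then
\[
T=-Y''Y^{-1}=-\left(f''/f+|\sigma|^2\right)-\left(\sigma'+2\sigma f'/f\right)
\]
is symmetric, and it is traceless exactly when
\begin{equation}\label{fvac}
f''=-|\sigma|^2f .
\end{equation}
We need $f=s$ and $F=1$ near $s=0$, together with $Y=B^\top$ and $Y'Y^{-1}=K$ at $s=\lambda$. The plan is to choose a concave $f$, which fixes $|\sigma|$, and then to steer $F$ with the direction of $\sigma$.

\emph{The observer's end.} On a short interval $[s_0,\lambda]$, let $\sigma$ be the shear of the flat solution $[1+(s-\lambda)K]B^\top$, multiplied by a smooth cutoff in $[0,1]$ that equals $1$ near $\lambda$ and $0$ near $s_0$. Integrate (\ref{fvac}) and $F'=\sigma F$ backward from the required values at $\lambda$. Then $T=0$ near the observer. Call the values at $s_0$ $f_0$, $f_0'$ and $F_0$, where $\det F_0=1$. If the interval is short enough, the strict inequalities (\ref{interval}) imply
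\[
0<f_0<s_0,\qquad s_0f_0'<f_0 .
\]
The line through $(s_0,f_0)$ with slope $f_0'$ therefore crosses the line $f=s$ at some $s_*\in(0,s_0)$, and $f_0'<1$.

\emph{A concave polygon.} For large $N$, start along $f=s$ and reduce the slope by $\delta_j=N^{-3/2}$ at each of the points $s_j=4^{j-N-1}s_*$, $1\le j\le N$. Turn onto the line through $(s_0,f_0)$ at the point $s_{N+1}$ where the polygon meets it, with a final slope loss $\delta_{N+1}$. The first $N$ losses total $N^{-1/2}$. Hence $s_{N+1}\to s_*$ and $\delta_{N+1}\to1-f_0'>0$ as $N\to\infty$.

\emph{Rounding the corners.} Fix a smooth even $\rho\ge0$ supported in $[-1,1]$, with $\int\rho^2=1$. Round corner $j$ by convolving locally with $w_j^{-1}\rho^2(\cdot/w_j)$, which changes the polygon only within $w_j$ of the corner. Allow $w_j\le s_j/2$ for $j\le N$, and $w_{N+1}$ up to a small width independent of $N$, so that these neighborhoods are disjoint and lie in $(0,s_0)$. The resulting $f$ is smooth, concave and positive. Near corner $j$,
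\[
Q\equiv\sqrt{-f''/f}=\sqrt{\frac{\delta_j}{w_jf}}\;\rho\!\left(\frac{s-s_j}{w_j}\right)
\]
is smooth. Its integral $a_j$ is continuous in $w_j$ and tends to zero with $w_j$. At the largest width, $f\le s$ gives $a_j\ge3^{-1/2}N^{-3/4}\int\rho$ for $j\le N$, while $a_{N+1}$ is bounded below independently of $N$. So the $a_j$ can be assigned arbitrary values in $(0,c'N^{-3/4}]$, for a constant $c'>0$.

\emph{Steering.} Symmetric traceless matrices and their commutators span the Lie algebra of the connected group $SL(2,\mathbb R)$. Hence $F_0$ is a finite product of exponentials of nonzero symmetric traceless matrices. Subdividing the factors gives
\[
F_0=e^{Z_{N+1}}\cdots e^{Z_1},\qquad0<|Z_j|\le C/N ,
\]
with $C$ independent of $N$. For large $N$ we have $C/N\le c'N^{-3/4}$, so we can choose the widths to make $a_j=|Z_j|$. Set $\sigma=QZ_j/|Z_j|$ near corner $j$, and $\sigma=0$ elsewhere on $[0,s_0]$. Then (\ref{fvac}) holds and $F(s_0)=F_0$, so the two pieces join smoothly.

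Since $f>0$, no point of the ray is conjugate to the emitter. By the standard Sturm property of (\ref{jacobi}), the ray then contains no conjugate pair. This proves the statement in \S\ref{single}.

\section{Vacuum spacetimes that look alike}
\label{alike}

\subsection{A round lens made of vacuum}

Astigmatic gravitational lenses have a net focusing effect \cite{Penrose}. We use an antisymmetric arrangement, borrowed from the quadrupole quadruplets of electron optics \cite{DY}, to make the focusing exactly isotropic.

On $[0,1]$ choose smooth functions $t_1\ne0$ and $t_2$, supported in the interior, odd about $1/2$ and bounded by $1/2$, with $\int xt_1\,\dd x=0$ and $\int xt_2\,\dd x\ne0$. Let
\[
T=\operatorname{diag}(t,-t),\qquad t=\beta(t_1+\alpha t_2).
\]
Let $(m_{ab})$ be the unimodular matrix that carries $(\xi,\xi')$ from $0$ to $1$ under $\xi''=-t\xi$. Because $-t(x)=t(1-x)$, the matrix for the other screen direction is the same with $m_{11}$ and $m_{22}$ exchanged. Expansion in $\beta$ gives
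\[
(m_{11}-m_{22})/\beta=2\alpha\int xt_2\,\dd x+O(\beta).
\]
By the implicit function theorem there is a smooth $\alpha(\beta)=O(\beta)$ for which $m_{11}=m_{22}$, and the two directions then behave identically. Since $\int t\,\dd x=0$, second-order expansion gives the focusing power
\[
P\equiv-m_{21}=\beta^2\int_0^1\Big(\int_0^xt_1\Big)^2\dd x+O(\beta^3).
\]

Rescale the interval to length $\ell$. For sufficiently small $\kappa\ell^2$, every power $0<P\le c_0\kappa^2\ell^3$ is attained with $|T|\le\kappa$, where $c_0>0$ is an absolute constant. The transfer matrix is exactly that of an isotropic thin lens of power $P$ with flat stretches of length $e=(1-m_{11})/P$ on both sides. In particular $m_{12}=e(1+m_{11})=2e-Pe^2$.

Here $m_{11}>0$, and (\ref{focus}) gives $m_{11}\ell\le m_{12}\le\ell$. It follows that $0<e\le\ell$, and that both $2e$ and $\ell$ lie between $m_{12}$ and $m_{12}+P\ell^2$. Thus
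\begin{equation}\label{lens}
|2e-\ell|\le P\ell^2 .
\end{equation}

\subsection{Equal parallaxes}

Place $n$ such lenses end to end, with $\ell=h$ and $P=c_0\kappa^2h^3$, and put an emitter at the far end of each. Then $\lambda=\Lambda$. The data are those of $n$ equally spaced thin lenses, at positions $x_j$ in a flat interval of length $\Lambda'=2ne$. By (\ref{lens}), $1/\Lambda'=1/\Lambda+O(P/n)$.

As $n\to\infty$, $nP\Lambda\to0$, so in the thin-lens system the scalar solutions satisfy $A=1+o(1)$ and $B=x(1+o(1))$ uniformly. Each $K_i$ is the scalar $\bar K_i=A_i/B_i$. By (\ref{twopoint}), successive values of $B_i/A_i$ differ by $m_{12}/(A_{i-1}A_i)=h(1+o(1))$. Minkowski space with emitters at distances $1/\bar K_i$ therefore has the same parallax matrices and admissible gaps.

Let $\xi$ be the thin-lens solution with $\xi(0)=1$ and $\xi(\Lambda')=0$, so that $\xi=1-x/\Lambda'+o(1)$. Multiplying its equation by $1-x/\Lambda'$ and integrating gives
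\[
\frac1{\Lambda'}-\bar K_n=P\sum_j\Big(1-\frac{x_j}{\Lambda'}\Big)\xi(x_j)=nP\left(\tfrac13+o(1)\right).
\]
For large $n$ the two reciprocal distances, $1/\Lambda$ and $\bar K_n$, differ by at least $nP/4=\frac14c_0\kappa^2h^2\Lambda$. This proves (a).

\subsection{Equal parallaxes and equal images}

Now take $\ell=h/4$ and $P=\frac12c_0\kappa^2\ell^3$. Two thin lenses of power $P$ a distance $h$ apart have the same transfer matrix as one thin lens of power $P_1=P(2-Ph)$ between flat stretches of length $e_1=h/(2-Ph)$. Note that $2e_1\ge h+Ph^2/2$.

Build one cell from two vacuum lenses of power $P$, separated by a flat stretch $h-2e$. Build another from a single vacuum lens of length $\ell$ and power $P_1\le2P$, whose equivalent stretches are $\tilde e$, padded on each side by a flat stretch $e+e_1-\tilde e$. The two cells have identical transfer matrices. By (\ref{lens}), the second is longer than the first by
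\[
(2e_1-h)+2(2e-\ell)+(\ell-2\tilde e)\ \ge\ \tfrac12Ph^2-4P\ell^2=\tfrac14Ph^2 .
\]
Repeat each cell $n$ times, with an emitter at the far end of every cell. All parallax and Jacobi matrices agree between the two spacetimes. The gaps are $\frac54h(1+o(1))$, and no emitter is conjugate to the observer because $nP\Lambda\to0$. The total affine lengths differ by at least $nPh^2/4=c_0\kappa^2h^4\Lambda/512$. This proves (b).

\end{document}
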